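\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[papersize={8.5in,11in}]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\begin{document}
\title{Gravitational Theory of a Stable Transition from\\ Cold Vector Gravitons to Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Modified gravity (MOG) cosmology needs a transition from an early universe dominated by cold vector gravitons to a late universe of baryons with enhanced gravity. We give a local, covariant action, with a preferred foliation and prescribed time-dependent couplings, whose linear field equations can be solved through this transition. The expansion history and the primary CMB spectra are those of $\Lambda$CDM. After the transition the vector gravitons carry no energy, and both matter and light respond to the MOG potential with strength $\alpha=\Omega_c/\Omega_b$ and range $\mu^{-1}$. The relativistic scalar equations separate into the $\Lambda$CDM growth equation and an oscillator of non-increasing amplitude. This holds inside and outside the horizon, with a uniform error of order $k^2/\mu^2$. There is no ghost or gradient instability at any wavenumber. We obtain the growing mode in closed form. The unit oscillations previously predicted in the MOG matter power spectrum are absent. For a transition at redshift $11$, the baryon oscillations exceed those of $\Lambda$CDM by an estimated $6$--$17\%$.
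\end{abstract}

\section{Introduction}

All present evidence for dark matter is gravitational, so it is natural to ask whether a change in general relativity (GR) can replace it. In the modified gravity (MOG) theory of Moffat, Scalar-Tensor-Vector Gravity (STVG)~\cite{STVG}, the gravitational constant rises from $G_N$ at short distances to $G_N(1+\alpha)$ beyond a range $\mu^{-1}$. This force law has been fitted to galaxies and galaxy clusters~\cite{MR1,MR2}.

Moffat proposed a cosmology with two phases~\cite{Moffat14,Moffat20}. Massive vector gravitons (VGs) act as cold dark matter until the first galaxies form. Their density then becomes negligible, and baryons evolve under the MOG force. The transition was postulated, and no solution joining the phases was given. It was left open where the VG energy goes, what happens to the perturbations, and whether the process is stable. The late matter power spectrum was also expected to have unit oscillations, hidden by survey windows. Such oscillations are a standard objection to theories without dark matter~\cite{Dodelson,PardoSpergel}.

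These questions have remained open. Ref.~\cite{Moffat26b} fits the CMB in the first phase. Ref.~\cite{Moffat26a} obtains $\Lambda$CDM growth by making the identification $G_{\rm eff}\rho_b=G_N\rho_m$ in the sub-horizon equation, with the scalar fields held fixed, and again uses survey windows to reduce the oscillations. Jamali, Roshan and Amendola~\cite{JRA} let the scalar $G$ evolve and fluctuate. They found slower growth than in $\Lambda$CDM, and noted that the action has ghosts. Several relativistic theories of modified Newtonian dynamics reproduce linear cosmology~\cite{SZ,BS,DW}, but they have a different force law and keep a dust-like component up to the present day.

In the following, we realize the two-phase cosmology with a new action, given in Appendix A. It differs from STVG: the coupling $G_N$ is constant, ordinary matter couples only to the metric, and the Yukawa term comes from an auxiliary field on a preferred foliation. Our main result is that, after the transition, the relativistic perturbation equations contain the $\Lambda$CDM growth equation as a decoupled equation, up to terms of order $k^2/\mu^2$. No sub-horizon or quasi-static approximation is needed. We also prove linear stability at all wavenumbers, and calculate the imprint of the transition on the matter power spectrum.

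The individual terms of the action have precedents. The foliation and the enhancement of gravity by a lapse gradient come from khronometric gravity~\cite{BPS}, applied to galaxies in~\cite{BM}. The term linear in the inverse lapse is a cuscuton~\cite{Cuscuton}. Imposing a foliation with a multiplier, and reconstructing couplings from a chosen expansion history, are methods of minimally modified gravity~\cite{VCDM} and of the effective theory of dark energy~\cite{EFT}. The Yukawa term has the form of the electrostatic part of a gauged ghost condensate~\cite{CLMT}. What is new is the combination of couplings for which the perturbations separate and remain stable, together with the solution through the transition.

\section{The Friedmann Equations}

We set $c=1$, use the signature $(-,+,+,+)$, and consider a spatially flat universe with scale factor $a(t)$ equal to one today. The fields are the metric, ordinary matter, the VG field $\phi_\mu$, a clock field $\tau$, and two auxiliary scalars $\psi$ and $\sigma$. We choose the time coordinate $t=\tau$. A star denotes the time of the transition.

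The couplings are functions of $\tau$ built from a reference $\Lambda$CDM model, with baryon density $\rho_b$, cold density $\rho_c$ and $\rho_m=\rho_b+\rho_c$. We define
\be
\alpha=\frac{\rho_c}{\rho_b},\quad f=\frac{\alpha}{1+\alpha},\quad f_b=1-f,\quad
U=4\pi G_N\rho_ma^2,\quad k_*^2=3U(t_*).
\ee
The function $U\propto1/a$ is decreasing. As in~\cite{Moffat26b}, the VGs are non-relativistic excitations of $\phi_\mu$, which we treat as dust. Their mass is independent of $\mu$, and their initial density is chosen to be $\rho_c$.

The action contains a function $s(\tau)$, equal to $1$ before $t_*$ and $0$ afterwards. For unit lapse and $\psi=\sigma=0$, Appendix A gives the VG density $s\rho_c$ and the scalar sector density $(1-s)\rho_c$, both with zero pressure. Their sum is $\rho_c$, so the reference model solves the background equations at all times. After the transition,
\be
\label{Friedmann}
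H^2=\frac{8\pi G_N}{3}\bigl[(1+\alpha)\rho_b+\rho_r\bigr]+\frac{\Lambda}{3},\qquad \rho_\phi=0,
\ee
where $H=\dot a/a$ and $\rho_r$ is the radiation density. Nucleosynthesis and all background distances are the same as in $\Lambda$CDM.

The Planck values $\Omega_bh^2=0.0224$ and $\Omega_ch^2=0.120$~\cite{Planck} give $\alpha=5.36$. For numerical examples we take $z_*=11$, close to the time of 400 million years proposed in~\cite{Moffat20}. Then $k_*\simeq9\times10^{-4}\,{\rm Mpc}^{-1}$.

\section{Structure Growth and the CMB Power Spectrum}

For $t<t_*$ the equation for $\tau$ forces $\psi=0$, and the theory is GR with a minimally coupled Proca field (Appendix A). The perturbations at last scattering and the distance to it are those of $\Lambda$CDM. Hence so are the primary temperature and polarization spectra.

In the rest of this section we neglect baryon pressure and radiation, both in our theory and in the $\Lambda$CDM model with which we compare it. For $z\le11$ we have $\rho_r/\rho_m<0.004$. It follows that $a^2\dot H=-U$.

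The perturbed metric is
\be
\label{metric}
ds^2=-(1+2A)dt^2+2\partial_iB\,dx^idt+a^2(1+2\zeta)d{\bf x}^2 .
\ee
For comoving wavenumber $k$, the mean curvature of the slices is perturbed by $\delta K=3(\dot\zeta-HA)+k^2B/a^2$. The label $b$ denotes baryons, and $d$ denotes the sum of the VG and scalar sectors, with background density $\rho_d=\rho_c$. Baryons are minimally coupled, so the two stress tensors are separately conserved. Neither has anisotropic stress at linear order.

For $I=b,d$ we write the momentum density as $\rho_I\partial_iv_I$, and define
\be
\Delta_I=\frac{\delta\rho_I}{\rho_I}-3Hv_I,\quad
\Delta=f_b\Delta_b+f\Delta_d,\quad Q=\Delta_d-\Delta_b,\quad \Pi=\frac{\delta p_d}{\rho_c}.
\ee
These four quantities are gauge invariant. With $V=f_bv_b+fv_d$, the standard conservation and Einstein equations~\cite{KS} read
\be
\label{cons}
a^2\dot\Delta_I=(k^2+3U)v_I-a^2\delta K,\qquad \dot v_b=-A,\qquad \dot v_d=-A-\Pi,
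\ee
\be
\label{Einstein}
a^2\delta K=3UV+k^2B,\qquad k^2\Phi=-U\Delta,\qquad \Phi\equiv A+\dot B=-\zeta-HB .
\ee
The last equality says that the two Newtonian gauge potentials are equal.

The $\Lambda$CDM growth equation is $\cL\Delta=0$, where
\be
\cL=\frac{d}{dt}\,a^2\frac{d}{dt}-U.
\ee
Its decaying solution is $H$, since $\cL H=-\dot U-UH=0$. Eqs.~(\ref{cons}) and (\ref{Einstein}) give
\be
\label{first}
a^2\dot\Delta=k^2(V-B),\qquad a^2\dot Q=(k^2+3U)(v_d-v_b),
\ee
and differentiating these we obtain
\be
\label{second}
\cL\Delta=-fk^2\Pi,\qquad \frac{d}{dt}\biggl(\frac{a^2\dot Q}{k^2+3U}\biggr)=-\Pi .
\ee

Before the transition $\Pi=0$. To find it afterwards, we introduce
\be
\label{epsdef}
k_1^2=k_*^2+k^2,\quad k_2^2=k_*^2+f_bk^2,\quad
F=\frac{\mu^2}{\mu^2+f_bk^2},\quad 1+f_b\epsilon=\frac{k_1^2}{k_*^2+k^2F}.
\ee
All of these are constant in time, and $0\le\epsilon\le k^2/\mu^2$. For $t>t_*$, Eqs.~(\ref{darkA}) and (\ref{darkB}) of Appendix A become
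\be
\label{closure}
Z\equiv\Delta_d+3Hw=-\frac{k_1^2A}{(1+f_b\epsilon)U},\qquad
a^2\delta K=-(k_*^2-3U)(v_d-w),
\ee
where $w=v_d(t_*)$ is a constant. The Appendix also shows that $\Delta_b$, $\Delta_d$ and their first derivatives are continuous at $t_*$.

Substituting $\delta K$ from (\ref{closure}) into (\ref{cons}), the terms proportional to $U$ cancel:
\be
\label{Zdot}
a^2\dot Z=k_1^2v_d-k_*^2w.
\ee
We differentiate, use $\dot v_d=-A-\Pi$, and eliminate $A$ with (\ref{closure}). Because $\cL H=0$, the result is
\be
\label{pressure}
\cL\Delta_d=f_b\epsilon UZ-k_1^2\Pi .
\ee
The pressure drops out between this equation and the first of (\ref{second}) in the combination
\be
\label{Ydef}
Y=\frac{k_1^2\Delta-fk^2\Delta_d}{k_2^2}=\Delta_b+\beta Q=\Delta-(f-\beta)Q,\qquad \beta=\frac{fk_*^2}{k_2^2}.
\ee
Since $\Delta_d=\Delta+f_bQ$, the same two equations also give $k_2^2\Pi=f_b(\epsilon UZ-\cL Q)$. We insert this in the second of (\ref{second}). The perturbation equations are then
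\begin{align}
\label{Yeq}
\cL Y&=-(f-\beta)\epsilon UZ,\\
\label{Qeq}
\frac{d}{dt}(\cM\dot Q)+UQ&=-\epsilon UZ,
\end{align}
where
\be
\label{Mdef}
\cM=a^2\,\frac{(1+\alpha)k_*^2-3U}{k^2+3U},\qquad Z=Y+(1-\beta)Q+3Hw .
\ee
The steps are reversible: $v_d$, $A$, $\delta K$, $v_b$ and $B$ are recovered from (\ref{Zdot}), (\ref{closure}) and (\ref{first}). Eqs.~(\ref{Yeq}) and (\ref{Qeq}) hold for every $k>0$.

For $\mu\ge0.04\,{\rm kpc}^{-1}$ and $k\le1\,{\rm Mpc}^{-1}$ we have $\epsilon<10^{-3}$. We first set $\epsilon=0$, and bound the error in the next section. {\it Then $Y$ satisfies the $\Lambda$CDM growth equation exactly, for arbitrary initial data, both inside and outside the horizon.}

The other mode cannot grow. For $t\ge t_*$ we have $3U\le k_*^2$, so $\cM>0$. Moreover, $U$ decreases and $a^2U$ increases, so both $\cM$ and $U\cM$ increase. Define $E_0^2=Q^2+\cM\dot Q^2/U$. Following Sonin's classical argument, Eq.~(\ref{Qeq}) gives
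\be
\label{Sonin}
\frac{dE_0^2}{dt}=(\cM\dot Q)^2\frac{d}{dt}\biggl(\frac{1}{U\cM}\biggr)\le0 .
\ee
From (\ref{Ydef}) and (\ref{Einstein}) we conclude that, at all later times,
\be
\label{bound}
|\Delta_b-Y|\le\beta E_0(t_*),\qquad
\biggl|\frac{k^2\Phi}{U}+Y\biggr|\le(f-\beta)E_0(t_*).
\ee

Suppose that the baryons have caught up with the VGs, so that $Q=\dot Q=0$ at $t_*$. Then $Q$ and $\Pi$ remain zero, and the baryon density, the baryon velocity and both potentials equal their $\Lambda$CDM values. The two theories then have the same linear growth, lensing and integrated Sachs-Wolfe effect. The effect of the small residual $Q(t_*)$ is calculated in Section~5.

\section{Stability and Finite Range Corrections}

We now keep $\epsilon$, and define
\be
\hat Y=Y+3Hw,\quad \gamma=1+(1-\beta)\epsilon,\quad
\hat Q=Q+\frac{\epsilon}{\gamma}\hat Y,\quad \chi=\frac{1+f_b\epsilon}{\gamma}.
\ee
We have $0<\beta<f$, so $0<\chi\le1$. Using $Z=\hat Y/\gamma+(1-\beta)\hat Q$, Eqs.~(\ref{Yeq}) and (\ref{Qeq}) become
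\be
\label{hatted}
\frac{d}{dt}(a^2\dot{\hat Y})=\chi U\hat Y-(f-\beta)(1-\beta)\epsilon U\hat Q,\qquad
\frac{d}{dt}(\cM\dot Q)=-\gamma U\hat Q.
\ee
They follow from the Lagrangian
\be
\label{L2}
L=\frac{\rho_ma^3}{2}\Bigl[c_Y\bigl(a^2\dot{\hat Y}^2+\chi U\hat Y^2\bigr)
+c_Q\bigl(\cM\dot Q^2-\gamma U\hat Q^2\bigr)\Bigr],\qquad
c_Y=\frac{k_2^2}{k^2k_1^2},\quad c_Q=\frac{ff_b^2}{k_2^2},
\ee
because $c_Q/c_Y=(f-\beta)(1-\beta)$. Equations of motion alone do not fix the sign of a kinetic term. We therefore verify in Appendix A that the canonical momenta of the original action are those of (\ref{L2}). Both kinetic coefficients are positive, so {\it there is no ghost at any wavenumber}.

To exclude gradient instabilities, consider the positive quantity
\be
{\cal E}=c_Y\bigl(a^2\dot{\hat Y}^2+\chi U\hat Y^2\bigr)+c_Q\bigl(\cM\dot Q^2+\gamma U\hat Q^2\bigr).
\ee
When we differentiate it using (\ref{hatted}), the terms containing $\dot a$, $\dot\cM$ and $\dot U$ are non-positive, and the mixed terms cancel. This leaves
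\be
\label{Jeans}
\dot{\cal E}\le4c_Y\chi U\hat Y\dot{\hat Y}\le2\sqrt{4\pi G_N\rho_m\chi}\;{\cal E}.
\ee
Thus $\sqrt{\cal E}$ grows no faster than the ordinary Jeans rate, however large $k$ is. Tensor and vector metric perturbations obey the GR equations, and gravitational waves travel at the speed of light.

It remains to bound the error made by setting $\epsilon=0$. This needs care, because the frequency of $Q$ becomes large with $k$. Let $E^2=\hat Q^2+\cM\dot Q^2/(\gamma U)$. The calculation leading to (\ref{Sonin}) now gives
\be
\label{Eineq}
\frac{dE^2}{dt}\le\frac{2\epsilon}{\gamma}\hat Q\dot{\hat Y},\qquad\mbox{so}\qquad
\dot E\le\frac{|\epsilon|}{\gamma}|\dot{\hat Y}| .
\ee
Neither (\ref{Eineq}) nor the first of (\ref{hatted}) contains $\cM$, and for $|\epsilon|\le1/2$ their coefficients are bounded independently of $k$. Put $J=|\hat Y|+|\dot{\hat Y}|/H+E$. Gr\"onwall's inequality gives $J\le CJ(t_*)$ between $t_*$ and today. Here and below, $C$ denotes constants depending only on the background and on $z_*$.

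The right-hand sides of (\ref{Yeq}) and of the second inequality in (\ref{Eineq}) are therefore at most $C|\epsilon|J(t_*)$. Integrating them yields
\be
\label{uniform}
|Y-Y_0|\le C|\epsilon|J(t_*),\qquad |Q|\le E_0(t_*)+C|\epsilon|J(t_*),
\ee
where $Y_0$ solves $\cL Y_0=0$ with the same initial data as $Y$. The results of Section~3 thus hold with an error of order $k^2/\mu^2$, uniformly in $k$.

\section{Late Time Universe}

Consider a galaxy or a cluster. We linearize in the gravitational fields but allow an arbitrary baryon overdensity $\delta\rho_b$, moving with speeds $v\ll1$. We take $k\gg k_*$ and neglect the expansion. Eq.~(\ref{darkA}), mass conservation and the Einstein equations give
\be
\delta\rho_d=-\frac{fFk^2}{4\pi G_Na^2}(\Phi-\dot B),\qquad
\frac{k^2}{a^2}\Phi=-4\pi G_N(\delta\rho_b+\delta\rho_d),
\ee
\be
\frac{k^4}{a^4}\dot B=-(\lambda+12\pi G_N)\delta\ddot\rho_d-12\pi G_N\delta\ddot\rho_b ,
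\ee
where $\lambda=(12\pi G_N/f)(a/a_*-1)$ is the coupling (\ref{couplings}). The last equation is the time derivative of the momentum constraint with $\delta K=-\lambda\psi$. Its $\delta\ddot\rho_b$ term is a correction of relative order $v^2$. Dropping it and eliminating $\Phi$ and $B$, we get
\be
\label{wave}
\delta\ddot\rho_d+\frac{c_s^2k^2}{a^2}\biggl[\biggl(1+\frac{k^2}{\mu^2}\biggr)\delta\rho_d-\alpha\,\delta\rho_b\biggr]=0,\qquad
c_s^2=\frac{1}{3[(1+\alpha)a/a_*-1]}.
\ee
For $z_*=11$ the present value is $c_s\simeq2\times10^4\,{\rm km\,s^{-1}}$, far above galaxy and cluster velocities.

The free solutions of (\ref{wave}) are waves that travel at speed $c_s$ or more, so they cannot form halos. The forced solution is $\delta\rho_d=\alpha\mu^2\delta\rho_b/(k^2+\mu^2)$, with relative corrections of order $v^2/c_s^2$. The scalar sector therefore follows the baryons, and
\be
\label{Geff}
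\frac{G_{\rm eff}}{G_N}=\frac{1}{1-fF}=1+\frac{\alpha\mu^2}{k^2+\mu^2}.
\ee
At $a=1$ the Fourier transform gives the MOG potential
\be
\label{MOG}
\Phi({\bf r})=-G_N\int d^3r'\,\frac{\delta\rho_b({\bf r}')}{|{\bf r}-{\bf r}'|}
\Bigl[1+\alpha-\alpha e^{-\mu|{\bf r}-{\bf r}'|}\Bigr].
\ee
At earlier times the physical range is $a/\mu$. The two metric potentials are equal, so (\ref{MOG}) also determines lensing.

For a point mass, the Newtonian acceleration is multiplied by $1+\alpha[1-(1+\mu r)e^{-\mu r}]$. With $\alpha=5.36$ and $\mu=0.06\,{\rm kpc}^{-1}$, this factor is $1.65$, $2.81$ and $3.88$ at $10$, $20$ and $30$ kpc. At one astronomical unit it differs from one by less than $10^{-18}$. The rotation curve fit of~\cite{MR1}, $\alpha_1=8.89$ and $\mu_1=0.042\,{\rm kpc}^{-1}$, gives the similar values $1.60$, $2.83$ and $4.19$.

The published parameters can also be kept, at the cost of one more auxiliary field. Choose $\mu_2\ll\mu_1$ and require
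\be
\frac{1}{1-fF}=1+\frac{\alpha_1\mu_1^2}{k^2+\mu_1^2}-\frac{(\alpha_1-\alpha)\mu_2^2}{k^2+\mu_2^2}.
\ee
This is the fitted law for $r\ll\mu_2^{-1}$. As a function of $k^2$, the right-hand side has one zero in $(-\mu_2^2,0)$ and one below $-\mu_1^2$. Hence $F=\sum_{j=1,2}b_jM_j^2/(k^2+M_j^2)$, with $M_j^2>0$ and $b_1+b_2=1$. This $F$ is produced by two copies of the $\sigma$ terms in (\ref{Wdef}), with weights $b_j$ and with $M_j^2$ in place of $(1+\alpha)\mu^2$. Since $1<G_{\rm eff}/G_N<1+\alpha_1$, the definition of $\epsilon$ gives $\epsilon>\alpha/\alpha_1-1>-1/2$. Thus $\gamma>0$, and $\chi$ is positive and bounded. Eqs.~(\ref{Yeq})--(\ref{uniform}) remain valid, now with $\epsilon={\cal O}(k^2/\mu_2^2)$.

We turn to the matter power spectrum, with $\epsilon=0$. For a solution of $\cL Y=0$, its Wronskian with the decaying mode, $a^2H\dot Y+UY$, is constant and measures the growing mode. By (\ref{Ydef}), the ratio of our growing mode amplitude to that of $\Lambda$CDM is
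\be
\label{transfer}
{\cal T}(k)=1-\frac{ff_bk^2}{k_*^2+f_bk^2}\,
\biggl[\frac{a^2H\dot Q+UQ}{a^2H\dot\Delta+U\Delta}\biggr]_{t_*}.
\ee
The bracket contains only standard $\Lambda$CDM perturbations. Apart from the decaying mode and the bounded terms in (\ref{bound}), the power spectrum is $P={\cal T}^2P_{\Lambda{\rm CDM}}$.

To estimate (\ref{transfer}), we approximate the universe as matter dominated from the end of baryon drag, $z_{\rm dr}\simeq1060$, until $t_*$. We take modes well inside the horizon throughout. Let a prime denote $d/d\ln a$, and put
\be
x=\frac{1+z_*}{1+z_{\rm dr}},\qquad y=x(3-2\sqrt x).
\ee
The bracket in (\ref{transfer}) is then $(3Q+2Q')/(3\Delta+2\Delta')$. From (\ref{second}) with $\Pi=0$, we have $3\Delta+2\Delta'\propto a$ and $Q'\propto a^{-1/2}$. The latter gives $(3Q+2Q')_*=[3Q+(6-4\sqrt x)Q']_{\rm dr}$. The final amplitude is therefore proportional to
\be
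\label{BAO}
f\bigl[3(1-x)\Delta_d+2(1-y)\Delta_d'\bigr]_{\rm dr}
+f_b\bigl[3(1+\alpha x)\Delta_b+2(1+\alpha y)\Delta_b'\bigr]_{\rm dr},
\ee
and $\Lambda$CDM corresponds to $x=y=0$.

The first term is the smooth spectrum laid down by the VGs, and the second carries the acoustical oscillations. {\it The smooth term survives after the VG density has vanished}, because the baryons have already fallen into the VG potential wells. For $z_*=11$ we have $x=0.011$ and $y=0.032$. The coefficients of the smooth term are lowered by $1$ and $3\%$, and those of the oscillating term are raised by $6$ and $17\%$. These figures are estimates, since radiation is not negligible at $z_{\rm dr}$; Eq.~(\ref{transfer}) does not depend on that approximation. There are no unit oscillations to hide. The argument of Pardo and Spergel~\cite{PardoSpergel} does not apply, since it assumes that the acceleration is determined by the baryons alone from recombination onwards.

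\section{Conclusions}

We have given an action in which a universe of cold VGs becomes a universe of baryons obeying the MOG force law, and have solved its linear equations through the transition. The background and the primary CMB spectra are those of $\Lambda$CDM. The late perturbations separate into the $\Lambda$CDM mode and a bounded oscillation, with the uniform error (\ref{uniform}), and they have no ghost or gradient instability. The unit oscillations predicted in~\cite{Moffat20} are replaced by the small correction (\ref{transfer}). This correction is roughly proportional to $1+z_*$, so the measured amplitude of the baryon oscillations can bound or detect the transition.

The result has limits. It concerns a new action and does not establish the same behavior for STVG. The time dependence of the couplings is prescribed, and the equality $\alpha=\Omega_c/\Omega_b$ is a tuning between a coupling and the VG abundance. The foliation breaks local Lorentz invariance in the gravitational sector, and sufficiently short scalar waves are superluminal, although they always propagate forward in $\tau$. We have not studied nonlinear stability, strong fields or quantum corrections, and we have made no new fit to data. In particular, the theory inherits the observational difficulties of the MOG force law, such as those reported for the Milky Way~\cite{Wang}, and it does not produce the mass-dependent $\alpha$ and $\mu$ used in some fits.

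\section{Appendix A}
\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}

The clock field defines
\be
N=(-g^{\mu\nu}\partial_\mu\tau\partial_\nu\tau)^{-1/2},\quad u_\mu=-N\partial_\mu\tau,\quad
h_{\mu\nu}=g_{\mu\nu}+u_\mu u_\nu,\quad K=\nabla_\mu u^\mu .
\ee
A bar denotes a function of the reference model evaluated at the time $\tau$. The action is $S=S_G+S_\phi+S_S+S_M$, where $S_M$ describes minimally coupled matter and
\begin{align}
S_G&=\frac{1}{16\pi G_N}\int d^4x\sqrt{-g}\,(R-2\Lambda),\\
S_\phi&=\int d\tau\,d^3x\,\bigl[\pi_\phi^i\dot\phi_i-sN{\cal H}_\phi-N^i{\cal H}_{\phi i}\bigr],\\
\label{SS}
S_S&=\int d^4x\sqrt{-g}\,\biggl\{\psi(K-3\bar H)+\frac{\lambda}{2}\psi^2
+(1-s)\biggl[\bar\rho_c\Bigl(\frac1N-1\Bigr)+\frac{fW}{8\pi G_N}\biggr]\biggr\},\\
\label{Wdef}
W&=h^{\mu\nu}\partial_\mu(\sigma+\ln N)\partial_\nu(\sigma+\ln N)
+\frac{(1+\alpha)\mu^2\sigma^2+k_*^2(\ln N)^2}{\bar a^2}.
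\end{align}
Here $N^i$ is the shift, and ${\cal H}_\phi$ and ${\cal H}_{\phi i}$ are the usual Proca contributions to the Hamiltonian and momentum constraints. For $s>0$, $S_\phi$ is the Proca action in the metric $g_{\mu\nu}+(1-s^2)u_\mu u_\nu$. Its first-order form remains regular at $s=0$. The couplings are
\be
\label{couplings}
s=1,\ \ \lambda=0\quad(\tau<t_*);\qquad
s=0,\ \ \lambda=\frac{k_*^2-3\bar U}{\bar a^2\bar\rho_c}\quad(\tau>t_*).
\ee
Note that $\lambda$ is continuous.

For $\tau<t_*$, variation with respect to $\psi$ and $\tau$ gives
\be
K=3\bar H,\qquad \frac1N D_i(N^2D^i\psi)+3\frac{d\bar H}{d\tau}\psi=0,
\ee
where $D_i$ is the covariant derivative on a slice. Multiply the second equation by $N\psi$ and integrate over the slice. Since $d\bar H/d\tau<0$, we get $\psi=0$ for periodic or decaying boundary conditions. The stress tensor of $S_S$ then vanishes, leaving GR in slices of constant mean curvature.

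At general times we use $t=\tau$, so that $NK=\partial_t\ln\sqrt h-D_iN^i$. The equation for $\tau$ follows from the others by the Bianchi identity. At linear order, the equation for $\sigma$ gives $\sigma=-k^2A/[k^2+(1+\alpha)\mu^2]$, and $W$ reduces to $(k_*^2+k^2F)A^2/a^2$. Varying $S_S$ with respect to $N$, $N^i$ and $h_{ij}$ gives, to first order, the momentum density $\partial_i\psi$ and
\be
\rho_S=(1-s)\rho_c\biggl[1-\frac{k_*^2+k^2F}{U}A\biggr]+3H\psi,\qquad
p_S=-\dot\psi-3H\psi-(1-s)\rho_cA .
\ee
There is no anisotropic stress. Tensor and transverse vector perturbations do not appear in the quadratic part of $S_S$.

A VG of mass $m_\phi$ has the Hamiltonian $sN(m_\phi^2+h^{ij}P_iP_j)^{1/2}-N^iP_i$. For a cold flow with $P_i=m_\phi\partial_iw$ and number density contrast $\delta_n$, Hamilton's equations and number conservation give
\be
\label{VG}
\dot w=-sA,\qquad \dot\delta_n=-\delta K-3HA+s\frac{k^2}{a^2}w .
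\ee
The energy density is $s\rho_c(1+\delta_n)$ and the momentum density is $\rho_c\partial_iw$. Adding the two sectors, and including the equation for $\psi$, we obtain
\begin{align}
\label{darkA}
\Delta_d&=s\delta_n-3Hw-(1-s)\frac{k_*^2+k^2F}{U}A,\\
\label{darkB}
v_d&=w+\frac{\psi}{\rho_c},\qquad \delta K=-\lambda\psi .
\end{align}
For $s=0$, $w$ is constant and these equations reduce to (\ref{closure}).

The matching conditions follow by resolving the step in $s$. Let $s$ fall linearly from $1$ at $t_1=t_*-\delta t$ to $0$ at $t_*$, with $\lambda=0$ and hence $\delta K=0$. Put $X=\Delta_d-\delta_n+3Hw$, which vanishes at $t_1$. Eqs.~(\ref{darkA}), (\ref{cons}) and (\ref{VG}) give
\be
\label{ramp}
X=-(1-s)\biggl[\delta_n+\frac{k_*^2+k^2F}{U}A\biggr],\qquad
\dot X=\frac{(k^2+3U)v_d-(sk^2+3U)w}{a^2}+3H(1-s)A .
\ee
Fix $k$, and let ${\cal N}$ be the supremum over the interval of a norm of $(\Delta_b,\Delta_d,v_b,v_d,\delta_n,w)$. The first equation bounds $(1-s)A$ by a constant times ${\cal N}$. The second then gives $X={\cal O}((t-t_1){\cal N})$. Because $1-s=(t-t_1)/\delta t$, the first equation now shows that $A={\cal O}({\cal N})$, uniformly as $\delta t\to0$.

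The derivatives of all six variables are therefore ${\cal O}({\cal N})$. For $v_d$ this follows from $3UV=-k^2B$ and $\dot B=\Phi-A$. Each variable changes by ${\cal O}(\delta t\,{\cal N})$, so ${\cal N}$ stays bounded and all six are continuous in the limit. By (\ref{cons}), so are $\dot\Delta_b$ and $\dot\Delta_d$. Since $\psi=0$ before the transition, $w=v_d(t_*)$.

Finally, we calculate the canonical momenta for $t>t_*$. The VG variable $w$ is conserved and its conjugate does not enter the other equations. Its value only translates the remaining phase space, so we may set $w=0$. The momentum conjugate to $h_{ij}$ is
\be
\pi^{ij}=\frac{\sqrt h}{16\pi G_N}(K^{ij}-Kh^{ij})+\frac{\sqrt h}{2}\psi h^{ij}.
\ee
With $\delta_b=\delta\rho_b/\rho_b$, the quadratic symplectic potential of gravity and baryons is, up to exact forms,
\be
\Theta=a^3\biggl[\biggl(3\psi-\frac{\delta K}{4\pi G_N}\biggr){\rm d}\zeta
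+\rho_bv_b\,{\rm d}(\delta_b+3\zeta)\biggr]
=\rho_ma^3\bigl[f_bv_b\,{\rm d}\Delta_b-B\,{\rm d}\Delta\bigr].
\ee
The second form uses the constraints $a^2\delta K=3UV+k^2B$ and $\zeta=U\Delta/k^2-HB$. Substituting (\ref{Ydef}), we find
\be
\frac{\Theta}{\rho_ma^3}=(f_bv_b-B)\,{\rm d}Y-\frac{ff_b}{k_2^2}(k_*^2v_b+k^2B)\,{\rm d}Q .
\ee
Eqs.~(\ref{first}) and (\ref{Zdot}) give
\be
f_bv_b-B=a^2\biggl(\frac{\dot\Delta}{k^2}-\frac{f\dot\Delta_d}{k_1^2}\biggr)=c_Ya^2\dot Y,
\ee
while (\ref{Einstein}) and (\ref{closure}) give
\be
k_*^2v_b+k^2B=-(k_*^2-3f_bU)(v_d-v_b)=-f_b\cM\dot Q .
\ee
Hence $\Theta=\rho_ma^3(c_Ya^2\dot Y\,{\rm d}Y+c_Q\cM\dot Q\,{\rm d}Q)$, in agreement with (\ref{L2}).

\end{document}
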